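\documentclass{article}

\title{Small ball estimates in terms of width\\ from log-concavity alone}
\author{Claude}
\date{Autonomous unpublished manuscript}

\usepackage{amsmath,amssymb}

\newtheorem{Th}{Theorem}
\newtheorem{Cor}{Corollary}
\newtheorem{lem}{Lemma}

\def\er{{\mathbb R}}
\def\Pr{{\mathbf P}}
\def\Ex{{\mathbf E}}

\begin{document}
\maketitle

\begin{abstract}
Lata{\l}a and Oleszkiewicz showed that a symmetric convex set
$K\subseteq\er^{n}$ with inradius $w$ and $\gamma_{n}(K)\leq 1/2$ satisfies
\[
\gamma_{n}(sK)\leq (2s)^{w^{2}/4}\gamma_{n}(K),\qquad s\in[0,1].
\]
A short proof is given which uses neither the B-inequality nor Gaussian
isoperimetry, but only the log-concavity of $\gamma_{n}$. Together with
Kwapie\'n's comparison of the median and the mean, the same argument gives the
optimal exponent $w^{2}$ and confirms a conjecture of those authors.
\end{abstract}

\section{Introduction}

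In 2004 Vershynin asked whether the Gaussian measure of a wide symmetric convex
set must fall off like a high power of $s$ when the set is scaled by a small
factor $s$. Lata{\l}a and Oleszkiewicz \cite{LO} answered the question with the
inequality displayed above. They deduced it from two substantial theorems.
Gaussian isoperimetry gives the rate of decay at $s=1/2$, and the B-inequality
of Cordero-Erausquin, Fradelizi and Maurey \cite{CFM}, that is, the concavity of
$t\mapsto\ln\gamma_{n}(e^{t}K)$, carries this rate to all smaller $s$. The
refinements of Klartag and Vershynin \cite{KV} and of Paouris and Valettas
\cite{PV} also pass through the B-inequality. Recently Mourtada \cite{M}
characterized Gaussian small ball probabilities, up to universal constants, by
covering numbers and local widths.

In this note we dispense with both theorems (Section 2). We bound the rate of
decay directly at every scale, by the mean squared distance from a Gaussian
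vector to the shrunken set. No concentration, Poincar\'e or transport inequality
enters, and there is no reduction to the case $\gamma_{n}(K)=1/2$. We then apply
the same bound to Conjecture 1 of \cite{LO}, for which we know of no earlier
proof (Section 3).

We now fix the notation and state the one result needed in Section 2. The
standard Gaussian measure on $\er^{n}$ is $\gamma_{n}$, and $G$ is a random
vector with this law. We write $d(x,A)$ for the Euclidean distance from $x$ to
$A$, and $w(K)=\sup\{r\colon B(0,r)\subset K\}$ for the inradius of a symmetric
convex set $K$. The boundary of a convex set has measure zero, so we lose nothing
by assuming that all convex sets are closed and have nonempty interior. They may
be unbounded. The measure $\gamma_{n}$ is log-concave \cite{Pr}: for convex sets
$A,B$ and $\lambda\in[0,1]$,
\begin{equation}
\label{logconc}
\gamma_{n}(\lambda A+(1-\lambda)B)\geq
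\gamma_{n}(A)^{\lambda}\gamma_{n}(B)^{1-\lambda}.
\end{equation}

Both of our lemmas have close relatives in the literature. Lemma \ref{bary} is
an instance of the co-coercivity of gradients of smooth convex functions
\cite{BH}. The inequality in Lemma \ref{dist} can also be derived from deeper
known results. One may apply Harg\'e's correlation inequality \cite{H} to the
convex function $|x|^{2}-d(x,L)^{2}$, or combine the Stein discrepancy bounds of
Courtade, Fathi and Pananjady \cite{CFP} and of Ledoux, Nourdin and Peccati
\cite{LNP}. Our proof borrows the rotation of Maurey and Pisier \cite{Pi}, and
the idea of bounding a distance by integrating a mean velocity, as in Otto and
Villani \cite{OV} and in \cite{LNP}. The quantity $\Ex\, d(G,L)^{2}$ is studied by
Courtade \cite{C} under the name of Gaussian codimension. What we add is the
elementary passage from the first lemma to the second, and the observation that
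the second gives the small ball estimate.

\section{Main Results}

\begin{Th}
\label{main}
Let $K\subset\er^{n}$ be symmetric and convex, with $\gamma_{n}(K)\leq 1/2$ and
$w=w(K)$. Then
\[
\gamma_{n}(sK)\leq (2s)^{w^{2}/4}\gamma_{n}(K)\quad\mbox{for all } s\in[0,1].
\]
\end{Th}

We need two lemmas. The first locates the Gaussian barycenter of a translate of
a symmetric convex set.

\begin{lem}
\label{bary}
Let $L\subseteq\er^{n}$ be symmetric and convex, and for $z\in\er^{n}$ let $b(z)$
be the mean of $\gamma_{n}$ conditioned on $z+L$. Then
$|b(z)|^{2}\leq\langle z,b(z)\rangle$.
\end{lem}

{\bf Proof.} By (\ref{logconc}) the smooth function
\[
W(z)=-\ln\gamma_{n}(z+L)=-\ln\int_{L}(2\pi)^{-n/2}e^{-|z+y|^{2}/2}dy
\]
is convex. Differentiation under the integral gives $\nabla W(z)=b(z)$ and
$\nabla^{2}W(z)=I-\Sigma(z)$, where $\Sigma(z)$ is the covariance matrix of
$\gamma_{n}$ conditioned on $z+L$. Hence $0\leq\nabla^{2}W\leq I$. By symmetry
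$b(0)=0$, so $b(z)=Hz$ with $H=\int_{0}^{1}\nabla^{2}W(tz)\,dt$. The matrix $H$ is
symmetric and $0\leq H\leq I$, so $|Hz|^{2}\leq\langle z,Hz\rangle$.\hfill$\Box$

\begin{lem}
\label{dist}
Let $L\subsetneq\er^{n}$ be symmetric and convex, and let $Y$ have the law
$\gamma_{n}$ conditioned on $L$. Then
\[
\Ex\, d(G,L)^{2}\leq n-\Ex|Y|^{2}.
\]
\end{lem}

{\bf Proof.} Put $D=n-\Ex|Y|^{2}$, take $Y$ and $G$ independent, and consider the
path from $Y$ to $G$ and its velocity,
\[
X_{\theta}=Y\cos\theta+G\sin\theta,\qquad
X_{\theta}'=-Y\sin\theta+G\cos\theta,\qquad 0\leq\theta\leq\pi/2.
\]
Let $0<\theta<\pi/2$. By rotational invariance, $(X_{\theta},X_{\theta}')$ has the
law $\gamma_{2n}$ conditioned on $\{(x,x')\colon x\cos\theta-x'\sin\theta\in L\}$.
Thus, given $X_{\theta}=x$, the vector $X_{\theta}'$ has the law $\gamma_{n}$
conditioned on $x\cot\theta+(\sin\theta)^{-1}L$. Lemma \ref{bary} therefore applies
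to $V_{\theta}=\Ex(X_{\theta}'\,|\,X_{\theta})$ and gives
\begin{equation}
\label{speed}
\Ex|V_{\theta}|^{2}\leq\cot\theta\;\Ex\langle X_{\theta},V_{\theta}\rangle
=\cot\theta\;\Ex\langle X_{\theta},X_{\theta}'\rangle=D\cos^{2}\theta.
\end{equation}
In particular $D\geq 0$.

The function $f(x)=d(x,L)^{2}$ is of class $C^{1}$, with $\nabla f(x)=2(x-Px)$,
where $Px$ is the point of $L$ nearest to $x$. So $|\nabla f|^{2}=4f$. Let
$\varphi(\theta)=\Ex f(X_{\theta})$. We may differentiate under the expectation,
since $|\langle\nabla f(X_{\theta}),X_{\theta}'\rangle|\leq 2(|Y|+|G|)^{2}$. By
the Cauchy--Schwarz inequality and (\ref{speed}),
\[
\varphi'(\theta)=\Ex\langle\nabla f(X_{\theta}),X_{\theta}'\rangle
=\Ex\langle\nabla f(X_{\theta}),V_{\theta}\rangle
\leq 2\sqrt{\varphi(\theta)}\,\sqrt{D}\cos\theta .
\]
On $(0,\pi/2)$ we have $\varphi>0$, as $X_{\theta}$ has a positive density, and
hence $(\sqrt{\varphi})'\leq\sqrt{D}\cos\theta$. Since $\varphi$ is continuous on
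$[0,\pi/2]$ and $\varphi(0)=0$, integration gives $\varphi(\pi/2)\leq D$, which is
the assertion.\hfill$\Box$

\medskip

{\bf Proof of Theorem \ref{main}.} Differentiate
$\gamma_{n}(tK)=(2\pi)^{-n/2}t^{n}\int_{K}e^{-t^{2}|x|^{2}/2}dx$ and apply Lemma
\ref{dist} to $L=tK$. For every $t>0$ this gives
\begin{equation}
\label{rate}
t\frac{d}{dt}\ln\gamma_{n}(tK)
=n-\frac{1}{\gamma_{n}(tK)}\int_{tK}|y|^{2}\,d\gamma_{n}(y)
\geq\Ex\, d(G,tK)^{2}.
\end{equation}
If $t<1$, then $tK+(1-t)B(0,w)\subset K$, so $d(x,tK)\geq(1-t)w$ for all
$x\notin K$. As $\Pr(G\notin K)\geq 1/2$, we get
\begin{equation}
\label{half}
\Ex\, d(G,tK)^{2}\geq\frac{1}{2}(1-t)^{2}w^{2}.
\end{equation}
The case $s=0$ is trivial, and for $0<s\leq 1$ we obtain from (\ref{rate}) and
(\ref{half})
\begin{equation}
\label{integrated}
\frac{\gamma_{n}(sK)}{\gamma_{n}(K)}
\leq\exp\Big(-\frac{w^{2}}{2}\int_{s}^{1}\frac{(1-t)^{2}}{t}\,dt\Big)
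=\Big(s^{2}e^{(1-s)(3-s)}\Big)^{w^{2}/4}.
\end{equation}
It remains to see that $se^{(1-s)(3-s)}\leq 2$ on $(0,1]$. The logarithmic
derivative of this function is $(2(1-s)^{2}-1)/s$, so its maximum is attained at
$s=1-1/\sqrt{2}$ and equals
$(1-1/\sqrt{2})\,e^{\sqrt{2}+1/2}<0.293\cdot 6.8<2$.\hfill$\Box$

\section{Some applications}

Conjecture 1 of \cite{LO} asserts that for each $\kappa\in(0,1)$ there are
constants $C(\kappa)$ and $w_{0}(\kappa)$ such that, under the assumptions of
Theorem \ref{main},
\[
\gamma_{n}(sK)\leq(C(\kappa)s)^{\kappa w^{2}}\gamma_{n}(K)
\quad\mbox{for } s\in[0,1],\ w\geq w_{0}(\kappa).
\]
Estimate (\ref{integrated}) already gives this for $\kappa=1/2$. To go further
we only have to remove the factor $1/2$ from (\ref{half}). For this purpose we
quote a theorem of Kwapie\'n \cite{K}: if $F\colon\er^{n}\to\er$ is convex, then
the median of $F(G)$ does not exceed $\Ex F(G)$.

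\begin{Th}
\label{sharp}
Under the assumptions of Theorem \ref{main},
\[
\gamma_{n}(sK)\leq(e^{3/2}s)^{w^{2}}\gamma_{n}(K)\quad\mbox{for all } s\in[0,1].
\]
\end{Th}

{\bf Proof.} Let $\|\cdot\|_{K}$ be the seminorm with unit ball $K$. By
(\ref{rate}) the function $t\mapsto\Pr(\|G\|_{K}\leq t)=\gamma_{n}(tK)$ is
strictly increasing. Hence the median of $\|G\|_{K}$ is unique and at least $1$,
and Kwapie\'n's theorem gives $\Ex\|G\|_{K}\geq 1$. For $x\in\er^{n}$ and
$y\in tK$ we have
\[
|x-y|\geq w\|x-y\|_{K}\geq w(\|x\|_{K}-t).
\]
Thus $\Ex\, d(G,tK)\geq(1-t)w$, and so $\Ex\, d(G,tK)^{2}\geq(1-t)^{2}w^{2}$ for
$0<t<1$. Using this in place of (\ref{half}) we get (\ref{integrated}) with the
exponent $w^{2}/2$ instead of $w^{2}/4$. Finally,
$(1-s)(3-s)\leq 3$.\hfill$\Box$

\medskip

The conjectured inequality is trivial when $C(\kappa)s\geq 1$. Theorem
\ref{sharp} therefore proves it for all $\kappa\in(0,1]$, with
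$C(\kappa)=e^{3/2}$ and no restriction on $w$.

As in \cite{LO}, the result can be restated for Gaussian vectors. Let
$x_{1},\ldots,x_{n}$ be vectors in a normed space $E$, not all zero, and let
$X=\sum_{i=1}^{n}g_{i}x_{i}$, where $g_{i}$ are the coordinates of $G$. Let $M$ be
the median of $\|X\|$, and let
$\sigma^{2}=\sup\{\Ex\,\ell(X)^{2}\colon \ell\in E^{*},\ \|\ell\|\leq 1\}$.

\begin{Cor}
For all $s\in[0,1]$,
\[
\Pr(\|X\|\leq sM)\leq\frac{1}{2}(e^{3/2}s)^{M^{2}/\sigma^{2}}.
\]
\end{Cor}

{\bf Proof.} By duality, $\sigma$ is the norm of the operator
$T\xi=\sum_{i}\xi_{i}x_{i}$ from Euclidean $\er^{n}$ to $E$. Hence the set
$K=\{\xi\colon\|T\xi\|\leq M\}$ has inradius $M/\sigma$. Its Gaussian measure is
$1/2$, so Theorem \ref{sharp} applies.\hfill$\Box$

\medskip

{\bf Remark.} No $\kappa>1$ is admissible, whatever $C(\kappa)$ and
$w_{0}(\kappa)$ are. Indeed, let $K\subset\er^{n}$ be the centered Euclidean ball
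of Gaussian measure $1/2$. Then $\gamma_{n}(sK)\geq s^{n}\gamma_{n}(K)$, and
letting $s\to 0$ forces $\kappa w^{2}\leq n$. On the other hand $w^{2}/n\to 1$ as
$n\to\infty$, by the law of large numbers.

\begin{thebibliography}{99}

\bibitem{BH} J.-B. Baillon and G. Haddad, {\em Quelques propri\'et\'es des
op\'erateurs angle-born\'es et $n$-cycliquement monotones}, Israel J. Math. 26
(1977), 137--150.

\bibitem{CFM} D. Cordero-Erausquin, M. Fradelizi and B. Maurey, {\em The (B)
conjecture for the Gaussian measure of dilates of symmetric convex sets and
related problems}, J. Funct. Anal. 214 (2004), 410--427.

\bibitem{C} T. A. Courtade, {\em Convex-order minorants and Gaussian correlation
inequalities}, arXiv:2612.29273.

\bibitem{CFP} T. A. Courtade, M. Fathi and A. Pananjady, {\em Existence of Stein
kernels under a spectral gap, and discrepancy bounds}, Ann. Inst. H. Poincar\'e
Probab. Statist. 55 (2019), 777--790.

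\bibitem{H} G. Harg\'e, {\em A convex/log-concave correlation inequality for
Gaussian measure and an application to abstract Wiener spaces}, Probab. Theory
Related Fields 130 (2004), 415--440.

\bibitem{KV} B. Klartag and R. Vershynin, {\em Small ball probability and
Dvoretzky's theorem}, Israel J. Math. 157 (2007), 193--207.

\bibitem{K} S. Kwapie\'n, {\em A remark on the median and the expectation of
convex functions of Gaussian vectors}, in: Probability in Banach Spaces 9,
Progr. Probab. 35, Birkh\"auser, 1994, 271--272.

\bibitem{LO} R. Lata{\l}a and K. Oleszkiewicz, {\em Small ball probability
estimates in terms of width}, Studia Math. 169 (2005), 305--314.

\bibitem{LNP} M. Ledoux, I. Nourdin and G. Peccati, {\em Stein's method,
logarithmic Sobolev and transport inequalities}, Geom. Funct. Anal. 25 (2015),
256--306.

\bibitem{M} J. Mourtada, {\em Quantitative characterization of Gaussian small
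ball probabilities}, arXiv:2611.17071.

\bibitem{OV} F. Otto and C. Villani, {\em Generalization of an inequality by
Talagrand and links with the logarithmic Sobolev inequality}, J. Funct. Anal.
173 (2000), 361--400.

\bibitem{PV} G. Paouris and P. Valettas, {\em A Gaussian small deviation
inequality for convex functions}, Ann. Probab. 46 (2018), 1441--1454.

\bibitem{Pi} G. Pisier, {\em Probabilistic methods in the geometry of Banach
spaces}, in: Probability and Analysis, Lecture Notes in Math. 1206, Springer,
1986, 167--241.

\bibitem{Pr} A. Pr\'ekopa, {\em Logarithmic concave measures with application to
stochastic programming}, Acta Sci. Math. (Szeged) 32 (1971), 301--316.

\end{thebibliography}

\end{document}
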